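\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\hh}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\nor}[1]{\lVert#1\rVert}
\newcommand{\scal}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Coorbit spaces with a $q$-integrable kernel]{Coorbit spaces with a $q$-integrable kernel:\\ the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct coorbit spaces for reproducing representations whose kernel belongs to a single space $L^q_w(G)$, $1<q\le2$, rather than to all of them. The correspondence principle holds for the model space $L^p_{w^{-\beta}}(G)$, $0\le\beta\le1$, whenever $1\le p\le q'/(1+\max\{\beta,2/q-1\})$. This range is optimal for all $q$ and $\beta$. Without weights it reads $p\le q^2/(2q-2)$, and its optimality can be seen on the affine group and on band-limited functions. We also show that, even for a kernel in $\bigcap_{q>1}L^q(G)$, the test functions need not be dense in the coorbit space of $L^p(G)$.
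\end{abstract}

\maketitle

\section{Introduction}

Coorbit theory measures the smoothness of a signal $v$ by the size of its voice transform $Vv(x)=\scal{v}{\pi(x)u}$, where $\pi$ is a unitary representation of a locally compact group $G$ and $u$ is an admissible vector. One chooses a space $\Ss$ of test functions, extends $V$ to the dual $\Ss'$, and defines $\Co(Y)$ as the set of distributions whose voice belongs to a given function space $Y$. The construction is useful because of the \emph{correspondence principle}, which identifies $\Co(Y)$ with
\[
\M^Y=\{F\in Y\mid F*K=F\},\qquad K=Vu .
\]

Feichtinger and Gr\"ochenig \cite{FG} established this principle for kernels $K$ in a weighted space $L^1_w(G)$. Christensen and \'Olafsson \cite{CO} replaced integrability by axioms on a given Fr\'echet test space, to be checked in each example. Dahlke, De Mari, De Vito, Labate, Steidl, Teschke and Vigogna \cite[Theorems 4.4 and 4.5]{D} proved that a suitable test space always exists if
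\begin{equation}\label{old}
K\in\T_w=\bigcap_{1<q<\infty}L^q_w(G).
\end{equation}
The later work on discretization \cite{DS,DH} retains \eqref{old} as its standing hypothesis. This condition admits the functions on $\R$ with spectrum in an interval, but it excludes the functions on $\R^2$ with spectrum in a disc.

Suppose that we only know $K\in L^q(G)$ for one $q\in(1,2]$. Then $\M^{L^p}$ is well defined for all $p\le q'=q/(q-1)$, and one may expect the correspondence principle to hold in the same range. We show that this is false in general, and that the correct range is $p\le q^2/(2q-2)$. With weights, the critical exponent is
\begin{equation}\label{crit}
p(q,\beta)=\frac{q'}{1+\max\{\beta,\,2/q-1\}},\qquad 1<q\le2,\quad 0\le\beta\le1 .
\end{equation}
Our results are the following.
\begin{itemize}
\item If $K\in L^q_w(G)$, there is a reflexive Banach test space for which the reproducing formula holds for all distributions, and the correspondence principle holds for $L^p_{w^{-\beta}}(G)$ whenever $1\le p\le p(q,\beta)$ (Theorems \ref{test} and \ref{coorbit}). Letting $q\to1$ gives back the test space and the correspondence principle of \cite{D}.
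\item For every $p>p(q,\beta)$ there is a kernel in $L^q_w(G)\cap L^{p'}_w(G)$ for which the correspondence principle fails, whichever Fr\'echet test space is used, provided that it satisfies at least one of Assumptions 4 and 6 of \cite{D} (Theorem \ref{sharp}).
\item If both assumptions are imposed, as they are in \cite{D}, the unweighted exponent is optimal already for $G=\R$ (Theorem \ref{band}).
\item In \cite[Section 3.1]{DS} it is assumed, in addition to \eqref{old}, that the translates of $K$ span a dense subspace of $\M^{L^p}$. For every $p\neq2$ we show that this does not follow from \eqref{old} (Theorem \ref{density}).
\end{itemize}

Let us describe the method. The proof in \cite{D} absorbs the loss in Young's inequality by intersecting all the spaces $L^q_w$. With a single exponent this is not possible, and the obvious test space $\{v\mid Vv\in L^q_w\}$ need not have $u$ as a cyclic vector. We use instead the image of $L^q_w(G)$ under $f\mapsto\pi(f)u$, in analogy with the classical description of the test space for $q=1$. The exponent \eqref{crit} then comes from interpolating Young's inequality with the $L^2$ bound for convolution by $K$.

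Most of the work goes into optimality. We embed infinite matrices into the convolution algebra of the affine group. The embedding uses the fact that dilations make the kernel of a wavelet small, an idea found in \cite{Fu} and in the Schr\"odingerlets of \cite[Section 4.4]{D}. We then use a banded projection whose formal range is not orthogonal to its kernel. A similar boundary term at infinity occurs in the tridiagonal counterexamples to spectral synthesis of \cite{LW,AS}.

Section \ref{sec:prel} fixes the setting, Section \ref{sec:main} contains the construction, and Section \ref{sec:sharp} the counterexamples. Three classical inequalities are recalled in the appendix.

\section{Test spaces}\label{sec:prel}

\subsection{Background}
Throughout, $G$ is a locally compact second countable group with a left Haar measure, and $\la(x)f(y)=f(x^{-1}y)$. We write
\[
\scal fg=\int_Gf\,\overline g,\qquad f^*(x)=\overline{f(x^{-1})},\qquad f*g(x)=\scal{f}{\la(x)g^*},
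\]
where the integrals are always required to converge absolutely. For a positive function $m$, the space $L^r_m$ has the norm $\nor f_{r,m}=\nor{mf}_r$. The letters $c,C$ denote positive constants that may change from line to line.

A \emph{weight} is a continuous function $w:G\to(0,\infty)$ with $w(xy)\le w(x)w(y)$ and $w(x^{-1})=w(x)$. It follows that $w\ge1$ and
\begin{equation}\label{mod}
w(x)^{\pm1}\le w(y)^{\pm1}\,w(y^{-1}x).
\end{equation}
For $r<\infty$, $\la$ is a continuous representation on $L^r_w$ with $\nor{\la(x)}\le w(x)$. H\"older's inequality gives
\begin{equation}\label{holder}
|f*g(x)|\le w(x)\,\nor f_{r,1/w}\,\nor{g^*}_{r',w},\qquad 1\le r\le\infty .
\end{equation}

\subsection{Voice transform}
Let $\pi$ be a continuous unitary representation of $G$ on a separable Hilbert space $\hh$. Let $u$ be admissible, that is, let $V:\hh\to L^2$ be an isometry. The kernel $K=Vu$ is bounded and continuous, and $K=K^*=K*K$. On $L^2$, the map $f\mapsto f*K$ equals $VV^*$, the orthogonal projection onto $\M^2=V\hh$ \cite[Proposition 2.8]{D}.

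Conversely, every continuous $K\in L^2$ with $K=K^*=K*K$ is such a kernel. Indeed, let $\hh\subset L^2$ be the closed span of the left translates of $K$, and put $\pi=\la$ and $u=K$. The identity $\scal F{\la(x)K}=F(x)$ holds for the translates of $K$, hence for all $F\in\hh$, so that $V$ is the inclusion.

\subsection{Test functions and distributions}
A \emph{test space} is a Fr\'echet space $\Ss$ which is continuously embedded in $\hh$, contains $u$, and on which $\pi$ restricts to a continuous representation. We denote by $\Ss'$ its anti-dual and put
\[
V_eT(x)=\scal{T}{\pi(x)u}_\Ss,\qquad \Co(Y)=\{T\in\Ss'\mid V_eT\in Y\},\qquad \nor T_{\Co(Y)}=\nor{V_eT}_Y .
\]
The space $V_e\Ss'$ is left invariant. It contains $\M^2$, since each $v\in\hh$ defines an element of $\Ss'$ with voice $Vv$. We consider three conditions, which are Assumptions 3, 4 and 6 of \cite{D}.
\begin{enumerate}
\item[(Cyc)] The span of $\pi(G)u$ is dense in $\Ss$; equivalently, $V_e$ is injective.
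\item[(Rep)] For all $T\in\Ss'$ we have $K\,V_eT\in L^1$ and $V_eT*K=V_eT$.
\item[(Dual)] For all $F\in\M^Y$ and $v\in\Ss$ we have $F\,Vv\in L^1$.
\end{enumerate}
We shall use the following fact \cite[Proposition 2.4]{D}. If $\Phi\,Vv\in L^1$ for all $v\in\Ss$, then $v\mapsto\scal\Phi{Vv}$ is an element $\pi(\Phi)u$ of $\Ss'$, and
\begin{equation}\label{fourier}
V_e\,\pi(\Phi)u=\Phi*K .
\end{equation}
The next lemma gives a constraint on the voice of a distribution which does not depend on the test space.

\begin{lem}\label{annih}
Let $\Ss$ be a test space satisfying {\rm(Rep)}. Suppose that $g\in L^2$, $g*K=0$ and
\[
|g|\le\alpha\sum_{i=1}^N\la(y_i)|K|,
\]
where $y_1,\dots,y_N\in G$ and $\alpha$ is a bounded function tending to zero at infinity. Then $\scal{V_eT}g=0$ for all $T\in\Ss'$.
\end{lem}

\begin{proof}
Put $h=\sum_i\la(y_i)|K|$. By (Rep) and left invariance, $h\,V_eT\in L^1$ for all $T\in\Ss'$. If $f$ is bounded and compactly supported, then $V^*f=\int f(x)\pi(x)u\,dx$ is a Bochner integral in $\Ss$, and $\scal T{V^*f}_\Ss=\scal{V_eT}f$. Hence the set
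\[
D=\{V^*f\mid |f|\le h,\ f\text{ compactly supported}\}
\]
is weakly bounded in $\Ss$, and therefore bounded.

Take an exhaustion $(Q_n)$ of $G$ by compact sets, each contained in the interior of the next, and put $v_n=V^*(g\chi_{Q_n})$. For $n'>n$ we have $v_{n'}-v_n\in(\sup_{G\setminus Q_n}\alpha)\,D$, so $(v_n)$ converges in $\Ss$. Its limit in $\hh$ is $V^*g$, which is zero because $VV^*g=g*K=0$. Thus $\scal{V_eT}g=\lim_n\scal T{v_n}_\Ss=0$.
\end{proof}

\section{Main results}\label{sec:main}

For $1<q\le2$ we write
\[
s=q',\qquad \theta=\frac2q-1=1-\frac2s\in[0,1).
\]
In this section we assume that $K\in L^q_w$. We fix $\beta\in[0,1]$ and set
\[
p_0=p(q,\beta)\in[1,s],\qquad \U=L^1_{1/w}+L^{p_0}_{w^{-\beta}},
\]
with the usual norm of a sum. The space $L^p_{w^{-\beta}}$ is continuously embedded in $\U$ for $1\le p\le p_0$.

\subsection{Convolution with the kernel}

\begin{lem}\label{conv}
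The following facts hold.
\begin{enumerate}[a)]
\item $K\in L^r_w$ for all $r\in[q,\infty]$.
\item For $F\in\U$ the convolution $F*K$ exists everywhere, and $F\mapsto F*K$ is bounded from $\U$ into $L^s_{1/w}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h=w|K|\in L^q$, so that $h=h^*$.

a) By $K=K*K$ and \eqref{mod}, $h\le h*h$. Young's inequality \eqref{young} shows that if $h\in L^a$ with $a\le s$, then $h\in L^b$ with $1/b=1/a-1/s$. Starting from $a=q$, after finitely many steps we reach an exponent $b\ge s$. Then $h\in L^s$, and one more step gives $h\in L^\infty$.

b) Existence follows from a) and \eqref{holder}. By \eqref{mod},
\begin{equation}\label{point}
w^{-1}|F*K|\le(w^{-1}|F|)*h .
\end{equation}
Since $h\in L^s$, this gives boundedness from $L^1_{1/w}$ into $L^s_{1/w}$.

For the second summand put $\eta=\max\{\beta,\theta\}$. If $\eta=0$, then $p_0=s=2$ and the $L^2$ bound suffices. Otherwise define $a$ and $b$ by
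\[
\frac1b=\frac{\eta-\theta}{2\eta}\in\Bigl[0,\frac12\Bigr],\qquad \frac1a=\frac1b+\frac1s\in(0,1],
\]
and consider the analytic family $R_zf=w^{-z}\bigl((w^zf)*K\bigr)$. For $\operatorname{Re}z=0$ it is a contraction on $L^2$. For $\operatorname{Re}z=1$ it is uniformly bounded from $L^a$ into $L^b$, by \eqref{point} and \eqref{young}. Moreover
\[
\frac{1-\eta}2+\frac\eta b=\frac1s,\qquad \frac{1-\eta}2+\frac\eta a=\frac{1+\eta}s=\frac1{p_0}.
\]
By Stein's interpolation theorem, $\nor{F*K}_{s,w^{-\eta}}\le C\nor F_{p_0,w^{-\eta}}$ on a dense subspace of $L^{p_0}_{w^{-\eta}}$. The inequality extends to the whole space by \eqref{holder} and Fatou's lemma. Since $\beta\le\eta\le1$ and $w\ge1$, the claim follows.
\end{proof}

\subsection{The test space}
For $v\in\hh$ we have $\nor{Vv}_s\le C\nor v_\hh$, because $V$ is bounded into both $L^2$ and $L^\infty$. Hence each $f\in L^q_w$ defines a vector $\pi(f)u\in\hh$ by
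\[
\scal{\pi(f)u}v_\hh=\scal f{Vv},\qquad v\in\hh,
\]
and $V\pi(f)u=f*K$. We set
\begin{equation}\label{Sq}
\Ss_q=\{\pi(f)u\mid f\in L^q_w\},\qquad \nor v_{\Ss_q}=\inf\{\nor f_{q,w}\mid\pi(f)u=v\}.
\end{equation}

\begin{thm}\label{test}
Let $u$ be an admissible vector with $K\in L^q_w$ for some $q\in(1,2]$. Then:
\begin{enumerate}[a)]
\item $\Ss_q$ is a test space. It is a reflexive Banach space, it is dense in $\hh$, and $\pi(x)$ has norm at most $w(x)$ on it;
\item $V_e$ is an isometry from $\Ss_q'$ onto the closure of $\M^2$ in $L^s_{1/w}$, and {\rm(Cyc)} and {\rm(Rep)} hold;
\item for all $F\in\U$ and $v\in\Ss_q$ we have $F\,Vv\in L^1$. In particular, $\pi(F)u\in\Ss_q'$ and $V_e\pi(F)u=F*K$.
\end{enumerate}
\end{thm}

\begin{proof}
a) The map $f\mapsto\pi(f)u$ is bounded from $L^q_w$ into $\hh$ and intertwines $\la$ with $\pi$. Its kernel $\mathcal N$ is therefore closed and left invariant, and $\Ss_q$ is isometric to $L^q_w/\mathcal N$. This gives reflexivity, the continuity of the embedding and of the representation, and the norm bound. Since $K\in L^q_w$, we have $u=\pi(K)u\in\Ss_q$. Density follows because $\pi(G)u$ is total in $\hh$.

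b) By definition, $\mathcal N$ is the annihilator in $L^q_w$ of $\M^2\subset L^s_{1/w}$. By the Hahn--Banach theorem, the anti-dual of $L^q_w/\mathcal N$ is isometric to the closure $\M_0$ of $\M^2$ in $L^s_{1/w}$. Here $\Phi\in\M_0$ corresponds to the functional $T$ given by $\scal T{\pi(f)u}_{\Ss_q}=\scal\Phi f$. Taking $f=\la(x)K$ we get $V_eT=\Phi*K$. The identity $\Phi*K=\Phi$ holds on $\M^2$ and extends to $\M_0$ by \eqref{holder}. Thus $V_eT=\Phi$, which proves all the assertions.

c) Let $v=\pi(f)u$ with $f\in L^q_w$. If $F$ is bounded and compactly supported, then Fubini's theorem and Lemma \ref{conv} give
\[
|\scal F{Vv}|=|\scal F{f*K}|=|\scal{F*K}f|\le C\nor F_\U\nor f_{q,w}.
\]
For general $F\in\U$, apply this to truncations of $|F|\operatorname{sgn}(Vv)$. By monotone convergence, $F\,Vv\in L^1$. The last assertion is \eqref{fourier}.
\end{proof}

\subsection{Coorbit spaces}

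\begin{thm}\label{coorbit}
Let $K\in L^q_w$, and let $Y$ be a left invariant Banach space continuously embedded in $\U$, for example
\[
Y=L^p_{w^{-\beta}},\qquad 1\le p\le p(q,\beta).
\]
Take $\Ss_q$ as test space. Then {\rm(Dual)} holds, $\Co(Y)$ is an invariant Banach space, and $V_e$ is an isometry from $\Co(Y)$ onto $\M^Y$ with inverse $F\mapsto\pi(F)u$. In particular,
\[
\scal Tv_{\Ss_q}=\int_GV_eT(x)\,\overline{Vv(x)}\,dx,\qquad T\in\Co(Y),\ v\in\Ss_q .
\]
\end{thm}

\begin{proof}
Condition (Dual) follows from item c) of Theorem \ref{test}. By item b), $V_e$ maps $\Co(Y)$ injectively into $\M^Y$. If $F\in\M^Y$, then $V_e\pi(F)u=F*K=F$ by item c). Hence $V_e$ is onto and has the stated inverse. By Lemma \ref{conv}, the maps $F\mapsto F$ and $F\mapsto F*K$ are both continuous from $Y$ into $L^1_{\rm loc}$, so $\M^Y$ is closed in $Y$. It is clearly left invariant.
\end{proof}

We now compare this with \cite{D}. Suppose that \eqref{old} holds and take $\beta=1$. Then $p(q,1)=q'/2\to\infty$ as $q\to1$, so Theorem \ref{coorbit} covers $L^p_m$ for every finite $p$ and every $w$-moderate weight $m$. Item c) of Theorem \ref{test} gives $V\Ss_q\subset L^\infty_w\cap L^{(q'/2)'}_w$. Conversely, if $Vv\in L^q_w$, then $v=\pi(Vv)u\in\Ss_q$. Therefore
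\[
\bigcap_{1<q\le2}\Ss_q=\{v\in\hh\mid Vv\in\T_w\},
\]
which is the test space of \cite[Theorem 4.4]{D}.

As an example outside \eqref{old}, let $G=\R^d$, $d\ge2$, act by translations on the functions with spectrum in a set $\Omega$ of finite measure and finite perimeter, and let $u=K=\mathcal F^{-1}\chi_\Omega$. Since $\nor{\chi_\Omega(\cdot+y)-\chi_\Omega}_2^2\le C|y|$, Plancherel's theorem gives $\int_{R\le|x|\le2R}|K|^2\le C/R$. By H\"older's inequality, $K\in L^q$ for $q>2d/(d+1)$. Theorem \ref{coorbit} thus applies to $L^p(\R^d)$ for $1\le p<2d^2/(d^2-1)$. For a ball, $K\notin L^{2d/(d+1)}$, so \eqref{old} fails.

\section{Optimality of the range}\label{sec:sharp}

\subsection{Matrix units on the affine group}\label{units}
Let $\Aff=\R\rtimes\R_+$, with product $(t,a)(t',a')=(t+at',aa')$ and left Haar measure $dt\,da/a^2$. It acts on $L^2(\R)$ by $W(t,a)\psi=a^{-1/2}\psi((\cdot-t)/a)$.

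Choose real functions $\varphi_0$ and $\varphi$ of norm one in $L^2(\R_+,d\omega/\omega)$, where $\varphi_0$ is a multiple of $\chi_{[1,\sqrt2]}$ and $\varphi\in C_c^\infty((1,\sqrt2))$. Put $\varphi_n=\varphi$ for $n\ge1$. For $m,n\in\N_0$ define
\[
\widehat{\psi_n}(\omega)=\varphi_n(2^n\omega),\qquad e_{mn}(x)=\scal{\psi_m}{W(x)\psi_n}_{L^2(\R)} .
\]
The jumps of $\varphi_0$ are intentional: they give the slow decay needed in item c) below.

To accommodate weights we work on
\[
G=\Aff\times\Z,\qquad w(x,l)=2^{|l|}.
\]
Given $z:\N_0\to\N_0$ with $z(0)=z(1)=0$, we set
\[
E_{mn}(x,l)=e_{mn}(x)\,\delta_{l,\,z(n)-z(m)} .
\]
If $z\equiv0$, the factor $\Z$ can be dropped, so that $G=\Aff$ and $w=1$. For $d\in\Z$ let $\Sigma_d\subset G$ be the set where $2^{-1/2}<2^da<2^{1/2}$. These strips are pairwise disjoint.

\begin{lem}\label{matrix}
The functions $E_{mn}$ are continuous and have the following properties.
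\begin{enumerate}[a)]
\item With $c_0=\nor{\psi_1}_2^2$,
\begin{gather*}
E_{mn}^*=E_{nm},\qquad E_{mn}*E_{m'n'}=\delta_{nm'}E_{mn'},\\
E_{mn}*\overline{E_{m'n'}}=0,\qquad \scal{E_{1n}}{E_{1n'}}=c_0\,\delta_{nn'} .
\end{gather*}
\item $E_{mn}$ vanishes outside $\Sigma_{n-m}$, and for $1<r\le\infty$ and $\sigma\in\R$
\begin{equation}\label{norm}
\nor{E_{mn}}_{r,w^\sigma}\le C_r\,2^{-m/2+n(1/r-1/2)+\sigma|z(m)-z(n)|}.
\end{equation}
\item There are $y_1,\dots,y_N\in G$ such that, for all $n\ge1$,
\[
|E_{1n}|\le\frac C{1+|t|}\sum_{i=1}^N\la(y_i)|E_{0n}| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to consider the functions $e_{mn}$. A change of variable gives
\begin{equation}\label{scale}
\begin{gathered}
e_{mn}(t,a)=2^{-(m+n)/2}\,h_{mn}(2^{-m}t,2^{n-m}a),\\
h_{mn}(t,a)=a^{1/2}\int\varphi_m(\omega)\varphi_n(a\omega)e^{2\pi it\omega}\,d\omega .
\end{gathered}
\end{equation}

a) The first identity is clear. The functions $\widehat{\psi_n}$ are orthonormal in $L^2(\R_+,d\omega/\omega)$. Plancherel's theorem in $t$ therefore gives, for $f,f'\in L^2(\R)$ with spectrum in $\R_+$,
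\[
\int_{\Aff}\scal f{W(y)\psi_n}\,\overline{\scal{f'}{W(y)\psi_{m'}}}\,dy=\delta_{nm'}\scal f{f'} .
\]
The choice $f=\psi_m$, $f'=W(x)\psi_{n'}$ gives the second identity, and $f=f'=\psi_1$ gives the fourth. As a function of $t$, every left translate of $e_{mn}$ has spectrum in $\R_+$, while every left translate of its conjugate has spectrum in $\R_-$. This proves the third identity.

b) There are at most four distinct functions $h_{mn}$. They vanish outside $\Sigma_0$. They are $O((1+|t|)^{-1})$, because the amplitude in \eqref{scale} has uniformly bounded variation. Hence they belong to $L^r$ for $r>1$, and \eqref{scale} gives $\nor{e_{mn}}_r=2^{-m/2+n(1/r-1/2)}\nor{h_{mn}}_r$.

c) We have $e_{mn}(t,a)=2^{-(n-1)/2}e_{m1}(t,2^{n-1}a)$ for $n\ge1$. The right translation $(t,a)\mapsto(t,2^{n-1}a)$ commutes with $\la$ and preserves $t$, so we may assume $n=1$. The function $e_{11}$ vanishes outside $\Sigma_0$ and is $O((1+|t|)^{-2})$, because $\varphi$ is smooth. For $1<a<\sqrt2$, two integrations by parts give
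\[
h_{01}(t,a)=-\frac{\varphi_0(1)\,a^{1/2}\varphi(a)\,e^{2\pi it}}{2\pi it}+O(t^{-2}),
\]
uniformly in $a$. Hence there are an open interval $J$ and $R>0$ such that $|e_{01}(t,a)|\ge c/|t|$ for $a\in J$ and $|t|\ge R$.

Cover $[2^{-1/2},2^{1/2}]$ by finitely many intervals $a'J$, and let the $y_i$ be the corresponding points $(0,a')$ and $(2a'R,a')$. Since $\la(t',a')f(t,a)=f((t-t')/a',a/a')$, we obtain $\sum_i\la(y_i)|e_{01}|\ge c\,(1+|t|)^{-1}$ on $\Sigma_0$. This proves the claim.
\end{proof}

For a real symmetric matrix $M$ and a real sequence $\xi$, both indexed by $\N_0$, we write
\[
[M]=\sum_{m,n}M_{mn}E_{mn},\qquad [\xi]=\sum_n\xi_nE_{1n}.
\]
The terms of $[\xi]$ are supported in disjoint strips. We call such a series \emph{summable} in $L^r_{w^\sigma}$ if the majorant series obtained from \eqref{norm} converges. A series summable in $L^r_w$ is also summable in $L^{\tilde r}_w$ for all $\tilde r\ge r$.

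Suppose that the left factor below is summable in $L^r_{1/w}$ and the right factor in $L^{r'}_w$, for some $1<r<\infty$. By \eqref{holder} we may then compute term by term, and Lemma \ref{matrix} gives
\begin{equation}\label{rules}
\begin{gathered}
{[M]}*[M']=[MM'],\qquad [\xi]*[M]=[M\xi],\qquad \scal{[\xi]}{[\gamma]}=c_0\,\xi\cdot\gamma,\\
[M]*\overline{[M']}=0,\qquad [\xi]*\overline{[M]}=0,
\end{gathered}
\end{equation}
where $\xi\cdot\gamma=\sum_n\xi_n\gamma_n$. The conjugate identities hold as well. In particular, let $M$ and $M'$ be orthogonal projections on $\ell^2(\N_0)$ whose series are summable in $L^q_w$, $q\le2$. Then $K=[M]+\overline{[M']}$ is continuous and satisfies $K=K^*=K*K$. Hence it is the kernel of an admissible vector.

\subsection{A banded projection}
Let $\mu_j,\nu_j$, $j\ge0$, be distinct odd positive integers. Denote by $(\delta_n)$ the standard basis of $\ell^2(\N_0)$. For $\rho>1$ the vectors
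\[
v_j=\frac{\rho\,\delta_{\mu_{j-1}}-\delta_{\nu_{j-1}}+\delta_{\mu_j}+\rho\,\delta_{\nu_j}}{\sqrt{2+2\rho^2}},\qquad j\ge1,
\]
are orthonormal. Let $P_\rho=\sum_jv_jv_j^{\mathsf T}$ be the projection onto their closed span. Its entries are bounded by one, and the $(m,n)$ entry vanishes unless $m,n\in\{\mu_j,\nu_j,\mu_{j+1},\nu_{j+1}\}$ for some $j$. Define the sequences
\begin{align*}
\xi_\rho&=\sqrt{2+2\rho^2}\,\sum_{j\ge1}\rho^{j-1}v_j=\rho\,\delta_{\mu_0}-\delta_{\nu_0}+\sum_{j\ge1}(\rho^{j-1}+\rho^{j+1})\,\delta_{\mu_j},\\
\gamma_\rho&=\sum_{j\ge0}\rho^{-j}\delta_{\nu_j}.
\end{align*}
The first series is locally finite, and $\gamma_\rho\cdot v_j=0$ for all $j$. Therefore
\begin{equation}\label{defect}
P_\rho\xi_\rho=\xi_\rho,\qquad P_\rho\gamma_\rho=0,\qquad \xi_\rho\cdot\gamma_\rho=-1 .
\end{equation}
This is consistent because $\xi_\rho\notin\ell^2$. By \eqref{norm}, we can nevertheless place $[\xi_\rho]$ and $[\gamma_\rho]$ in a dual pair of Lebesgue spaces by choosing the scales $\mu_j$ and $\nu_j$ suitably.

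\subsection{Failure of the correspondence principle}

\begin{thm}\label{sharp}
Let $1<q\le2$, $0\le\beta\le1$ and $p(q,\beta)<p<\infty$. On $G=\Aff\times\Z$, with $w(x,l)=2^{|l|}$, there is a reproducing representation with an admissible vector such that $K\in L^q_w\cap L^{p'}_w$ and the following holds for $Y=L^p_{w^{-\beta}}$ and every test space $\Ss$.
\begin{enumerate}[a)]
\item If {\rm(Rep)} holds, then some $F\in\M^Y$ is not the voice of a distribution.
\item If {\rm(Dual)} holds, then some $T\in\Co(Y)$ satisfies $V_eT*K\ne V_eT$.
\end{enumerate}
If $\beta\le2/q-1$, and in particular if $\beta=0$, one can take $G=\Aff$ and $w=1$.
\end{thm}

\begin{proof}
If $p>q'$, we replace $q$ by $p'<2$. This is allowed by item a) of Lemma \ref{conv}, since $p(p',\beta)<p$, and it only increases $\theta$. Hence we may assume $p\le s$, that is, $p'\ge q$.

\emph{The parameters.} There are $A,B,Z\in4\N_0$ with $A\ge B>0$ and
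\begin{equation}\label{param}
A\theta+2Z<B,\qquad B\theta<A\Bigl(1-\frac2p\Bigr)+2\beta Z .
\end{equation}
By homogeneity it suffices to find rational solutions.

If $\beta\le\theta$, the condition $p>p(q,\beta)$ means $1-2/p>\theta^2$, and $\theta>0$ because $p\le s$. We take $Z=0$ and $A/B>1$ slightly smaller than $1/\theta$.

If $\beta>\theta$, the condition means $2/p<(1-\theta)(1+\beta)$, that is, $\theta<1-2/p+\beta(1-\theta)$. We take $A=B$ and $2Z/B$ slightly smaller than $1-\theta$.

Now put
\[
\mu_j=Aj+1,\qquad \nu_j=Bj+3,\qquad z(\mu_j)=Zj,
\]
and $z(n)=0$ for all other $n$. By \eqref{param} we can choose $1<\rho_1<\rho_2$ with
\[
\frac{B\theta}2<\log_2\rho_1<\log_2\rho_2<A\Bigl(\frac12-\frac1p\Bigr)+\beta Z .
\]
We write $P_i,\xi_i,\gamma_i$ for the objects corresponding to $\rho_i$. In \eqref{norm}, the $j$-th terms of the three series have the following sizes:
\begin{align*}
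[P_i]\text{ in }L^q_w&:\quad O\bigl(2^{j(-B+A\theta+2Z)/2}\bigr),\\
[\gamma_i]\text{ in }L^q_w&:\quad O\bigl(\rho_i^{-j}\,2^{jB\theta/2}\bigr),\\
[\xi_i]\text{ in }Y&:\quad O\bigl(\rho_i^{j}\,2^{-j(A(1/2-1/p)+\beta Z)}\bigr).
\end{align*}
Hence all three series are summable in the indicated spaces.

\emph{The kernel.} Let $\zeta=\zeta_0(\delta_0+\gamma_1)$, where $\zeta_0>0$ makes $\zeta$ a unit vector in $\ell^2$. Since $P_1\zeta=0$, the matrix $Q=P_1+\zeta\zeta^{\mathsf T}$ is an orthogonal projection. The series $[\zeta]$ and $[\zeta\zeta^{\mathsf T}]$ are summable in $L^q_w$, because $z$ vanishes on the support of $\zeta$ and $\sum_n|\zeta_n|2^{n\theta/2}<\infty$. Hence
\[
K=[P_2]+\overline{[Q]}\in L^q_w\cap L^{p'}_w
\]
is the kernel of an admissible vector. By \eqref{rules} and \eqref{defect}, $F=[\xi_2]$ belongs to $\M^Y$.

a) Put $g=[\gamma_2]\in L^2\cap L^{p'}_w$. By \eqref{rules} and \eqref{defect},
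\[
g*K=0,\qquad \scal Fg=-c_0\ne0 .
\]
By Lemma \ref{annih}, it remains to dominate $g$ by translates of $K$.

All the indices occurring in $K$ are odd, except for $0$. Since $\nu_j$ is odd and positive, the only such pair with $n-m=\nu_j$ is $(m,n)=(0,\nu_j)$. Thus $K=\zeta_0^2\rho_1^{-j}\,\overline{E_{0\nu_j}}$ on $\Sigma_{\nu_j}$, and so $|E_{0\nu_j}|\le C\rho_1^j|K|$ on $G$. The function $g$ vanishes outside the sets $\Sigma_{\nu_j-1}\cap\{l=0\}$. On the $j$-th of these sets, item c) of Lemma \ref{matrix} gives
\[
|g|=\rho_2^{-j}|E_{1\nu_j}|\le\frac{C(\rho_1/\rho_2)^j}{1+|t|}\sum_{i=1}^N\la(y_i)|K| .
\]
The factor in front of the sum, extended by zero outside these sets, tends to zero at infinity in $G$. Therefore $\scal{V_eT}g=0$ for all $T\in\Ss'$, and $F\notin V_e\Ss'$.

b) Put $\Phi=\overline{[\xi_1]}\in Y$. Since $|\xi_1|\le|\xi_2|$ entrywise and the $E_{1n}$ live on disjoint strips, $|\Phi|\le|F|$. By (Dual), $\pi(\Phi)u\in\Ss'$ exists.

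Let $H=\overline{[\zeta]}$, a nonzero element of $L^2$. We have $Q\zeta=\zeta$, and $Q\xi_1=\xi_1-\zeta_0\zeta$ by \eqref{defect}. Hence \eqref{rules} gives
\[
H*K=H,\qquad \Phi*K=\Phi-\zeta_0H .
\]
In particular $H=Vv$ for some $v\in\hh$. By \eqref{fourier}, the distribution $T=\pi(\Phi)u+\zeta_0v$ satisfies $V_eT=\Phi$. Thus $T\in\Co(Y)$, but $V_eT*K\neq V_eT$.

Finally, $z\equiv0$ when $\beta\le\theta$, which proves the last assertion.
\end{proof}

\subsection{Density of the test functions}
The same projection settles the density question under the original hypothesis \eqref{old}.

\begin{thm}\label{density}
Let $1<p<\infty$, $p\ne2$. There is an admissible vector for a representation of $\Aff$ such that $K\in\bigcap_{q>1}L^q$ and the span of the left translates of $K$ is not dense in $\M^{L^p}$. Consequently, the test space of \cite[Theorem 4.4]{D}, with $w=1$, is not dense in $\Co(L^p)$.
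\end{thm}

\begin{proof}
Put $r=\max\{p,p'\}$ and $\kappa=1/2-1/r>0$. Take $z\equiv0$ and
\[
\mu_j=8j+4\lfloor\sqrt j\rfloor+1,\qquad \nu_j=8j-4\lfloor\sqrt j\rfloor+3,\qquad \rho=2^{8\kappa}.
\]
These integers are distinct, odd and positive. By \eqref{norm}, the $j$-th terms of $[\xi_\rho]$ in $L^r$ and of $[\gamma_\rho]$ in $L^{r'}$ are $O(2^{-4\kappa\sqrt j})$. For every $q>1$, the $j$-th terms of $[P_\rho]$ in $L^q$ are $O(2^{-8j/q'+C\sqrt j})$. If $I$ is the identity matrix, the $n$-th term of $[I]$ in $L^q$ is $O(2^{-n/q'})$. So all these series are summable. We set
\[
(K,F,g)=\begin{cases}\bigl([P_\rho],\,[\xi_\rho],\,[\gamma_\rho]\bigr)&\text{if }p>2,\\[2pt] \bigl([I-P_\rho],\,[\gamma_\rho],\,[\xi_\rho]\bigr)&\text{if }p<2.\end{cases}
\]
In both cases \eqref{rules} and \eqref{defect} give $F\in\M^{L^p}$, $g\in L^{p'}$ and
\[
\scal g{\la(x)K}=g*K(x)=0\quad(x\in G),\qquad \scal gF=-c_0 .
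\]
Thus $F$ is not in the closed span of the translates of $K$.

By \cite[Theorem 4.5]{D}, the span of $\pi(G)u$ is dense in the test space, whose topology is finer than that of $\Co(L^p)$. This gives the last assertion.
\end{proof}

For $p<2$, Theorem \ref{density} shows that the test space $\{v\mid Vv\in L^p\}$ can violate (Cyc). This is the reason for the choice \eqref{Sq}.

\subsection{Band-limited functions}
We conclude with an example on the real line. For a measurable set $\Omega\subset\R$ of finite measure, $\R$ acts by translations on the $L^2$ functions with spectrum in $\Omega$, and $u=K=\mathcal F^{-1}\chi_\Omega$ is admissible.

\begin{thm}\label{band}
Let $1<q\le2$ and $q^2/(2q-2)<p<\infty$. There is a bounded set $\Omega\subset\R$ such that $K\in L^q\cap L^{p'}$ and no test space satisfies both {\rm(Rep)} and {\rm(Dual)} for $Y=L^p(\R)$.
\end{thm}

\begin{proof}
As before we may assume $p\le s$, so that $0<\theta^2<1-2/p$. Choose $\kappa>1$ with
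\[
\kappa\theta<1<\kappa^2(1-2/p).
\]
Put $N_k=2^{\lfloor\kappa^k\rfloor}$ and $L_k=N_{k+1}/(2N_k)$. We only use indices $k\ge k_0$, where $k_0$ is so large that $L_k\ge1$.

\emph{The spectrum.} Let $R_k(t)=\sum_{0\le j<L_k}\epsilon_{k,j}e^{2\pi ijt}$ be a Rudin--Shapiro polynomial, with the overall sign chosen so that at least half of the $\epsilon_{k,j}$ equal $1$. Divide $I_k=[1/(2N_k),1/N_k)$ into $L_k$ consecutive intervals of length $1/N_{k+1}$. Let $\Omega_k$ be the union of those for which $\epsilon_{k,j}=1$, and put
\[
\Omega=[-3,-1]\cup\bigcup_k\Omega_k,\qquad K_k=\mathcal F^{-1}\chi_{\Omega_k}.
\]
Then
\[
|K_k(x)|=\frac{|\sin(\pi x/N_{k+1})|}{\pi|x|}\,\Bigl|S_k\Bigl(\frac x{N_{k+1}}\Bigr)\Bigr|,\qquad S_k(t)=\frac12R_k(t)+\frac12\sum_{0\le j<L_k}e^{2\pi ijt}.
\]
Clearly $\nor{S_k}_{L^2(0,1)}\le\sqrt{L_k}$. The Dirichlet kernel has $L^1$ norm $O(\log L_k)$, so \eqref{RS} gives $\nor{S_k}_{L^1(0,1)}\ge c\sqrt{L_k}$ for large $k$. Integrating period by period, we obtain
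\[
\nor{K_k}_q\le CN_{k+1}^{\theta/2}N_k^{-1/2},\qquad \int_{|x|\le X}|K_k|\le C\sqrt{L_k}\,\log(2+X),
\]
and, for large $k$,
\[
\int_{|x|\le N_{k+1}/2}|K_k|\ge c\sqrt{L_k}.
\]
Since $\kappa\theta<1$, the first bound is summable in $k$. Hence $K\in L^q\cap L^\infty\subset L^{p'}$. Using also $\nor{K_i}_\infty\le1/N_i$ and $L_i\asymp2^{(\kappa-1)\kappa^i}$, we get for large $k$
\begin{equation}\label{lower}
\int_{|x|\le N_{k+1}/2}|K|\ge c\sqrt{L_k}-C\log N_{k+1}\Bigl(1+\sum_{i<k}\sqrt{L_i}\Bigr)-N_{k+1}\sum_{i>k}\frac1{N_i}\ge\frac c2\sqrt{L_k}.
\end{equation}

\emph{A consequence of the two conditions.} Suppose that a test space satisfies (Rep) and (Dual). Let $\mathcal B$ be the Banach space of $L^p$ functions with spectrum in $[0,1]$. For $\Phi\in\mathcal B$, the function $F(x)=e^{-5\pi ix}\Phi(x)$ has spectrum in $[-5/2,-3/2]$. Thus $F=F*h$ for a Schwartz function $h$ with spectrum in $[-3,-1]$, and $F*K=F*(h*K)=F*h=F$.

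So $F\in\M^Y$ and $|\Phi|=|F|$. By (Dual) and \eqref{fourier}, $\Phi*K\in V_e\Ss'$. By (Rep), $K\cdot(\Phi*K)\in L^1$. The uniform boundedness principle, applied to the integrals over compact sets, now yields
\begin{equation}\label{false}
\int_\R|K|\,|\Phi*K|\le C\nor\Phi_p,\qquad\Phi\in\mathcal B .
\end{equation}

\emph{The contradiction.} Fix a nonzero $\phi\in C_c^\infty((0,1))$ with $\phi\ge0$, and define $\Phi_k\in\mathcal B$ by
\[
\widehat{\Phi_k}(\omega)=\sum_{0\le j<L_k}\epsilon_{k,j}\,\phi\Bigl(N_{k+1}\Bigl(\omega-\frac1{2N_k}\Bigr)-j\Bigr).
\]
By \eqref{RS}, $\nor{\Phi_k}_p\le CN_{k+1}^{1/p-1}\sqrt{L_k}$. The Fourier transform of $\Phi_k*K$ consists of the terms with $\epsilon_{k,j}=1$. It is nonnegative, has integral at least $c/N_k$, and is supported in an interval of length $1/(2N_k)$. Hence $|\Phi_k*K(x)|\ge c/N_k$ for $|x|\le N_k/2$. By \eqref{lower}, with $k-1$ in place of $k$,
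\[
\frac{\int|K|\,|\Phi_k*K|}{\nor{\Phi_k}_p}\ge c\,\frac{\sqrt{L_{k-1}}\,N_k^{-1}}{N_{k+1}^{1/p-1}\sqrt{L_k}}=c\,N_{k+1}^{1/2-1/p}N_{k-1}^{-1/2}.
\]
This tends to infinity because $\kappa^2(1-2/p)>1$, contradicting \eqref{false}.
\end{proof}

The exponent $p(q,\beta)$ is optimal among conditions on the size of $K$; a particular kernel may of course allow a larger range. We do not know whether, on $\R$, one of the two conditions in Theorem \ref{band} already produces the obstruction, as it does on the affine group.

\section{Appendix: three classical inequalities}

\subsection{Young's inequality}
If $h=h^*\in L^r(G)$, $1\le a,r\le\infty$ and $1/b=1/a+1/r-1\ge0$, then
\begin{equation}\label{young}
\nor{f*h}_b\le\nor h_r\nor f_a .
\end{equation}
No unimodularity is needed. The cases $a=1$ and $a=r'$ are the inequalities of Minkowski and H\"older, and the others follow by interpolation. See also \cite[Theorem 20.18]{HR}.

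\subsection{Analytic interpolation}
Let $R_z$, $0\le\operatorname{Re}z\le1$, be linear operators such that $z\mapsto\scal{R_zf}g$ is bounded and continuous on the strip and holomorphic in its interior, for all compactly supported simple functions $f,g$. Suppose that $R_z$ is uniformly bounded from $L^{a_i}$ into $L^{b_i}$ on the line $\operatorname{Re}z=i$, for $i=0,1$. Then, for $0\le\eta\le1$, $R_\eta$ is bounded on these simple functions from $L^{a_\eta}$ into $L^{b_\eta}$, where $1/a_\eta=(1-\eta)/a_0+\eta/a_1$ and $1/b_\eta=(1-\eta)/b_0+\eta/b_1$ \cite{St}.

\subsection{Rudin--Shapiro polynomials}
If $L$ is a power of two, there are signs $\epsilon_j=\pm1$ such that $R(t)=\sum_{0\le j<L}\epsilon_je^{2\pi ijt}$ satisfies
\begin{equation}\label{RS}
\nor R_\infty\le\sqrt{2L},\qquad \nor R_{L^1(0,1)}\ge\sqrt{L/2}.
\end{equation}
The first bound is proved in \cite{Ru}. The second follows from $L=\nor R_2^2\le\nor R_1\nor R_\infty$.

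\end{document}
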